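\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bbox}{\nolinebreak\hfill$\blacksquare$\medbreak\par}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}

\title{A short proof of the removability of point singularities
of harmonic maps into pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\em Abstract --- H\'elein proved that a continuous map into a pseudo-Riemannian manifold which is
harmonic away from a point is harmonic across that point. We give a short proof of this theorem.
One application of the maximum principle, comparing the map with its own translates, shows that
its gradient is bounded. The rest is the regularity of solutions of the Poisson equation.}

\section*{Introduction}
Let $({\cal N},h)$ be a pseudo-Riemannian manifold of class ${\cal C}^2$, that is, a smooth manifold
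of dimension $n$ with a ${\cal C}^2$ field $h$ of nondegenerate symmetric bilinear forms, of any
signature. In a chart, its Christoffel symbols $\Gamma^i_{jk}(y)$ are ${\cal C}^1$ functions. We regard
$\Gamma(y)$ as the $\R^n$-valued bilinear map on $n\times m$ matrices given by
\[
\Gamma(y)(P,Q)^i:=\sum_{\mu=1}^m\sum_{j,k=1}^n\Gamma^i_{jk}(y)P^j_\mu Q^k_\mu .
\]
A ${\cal C}^2$ map $u$ from an open subset of $\R^m$ to ${\cal N}$ is called {\em harmonic} if, in
local coordinates,
\begin{equation}\label{eq}
\Delta u+\Gamma(u)(\nabla u,\nabla u)=0 .
\end{equation}
We shall give a new proof of the main theorem of \cite{Helein}.

\begin{theo}\label{main}
Let $m\geq 2$, let $a$ be a point of an open set $\Omega\subset\R^m$, and let $({\cal N},h)$ be a
pseudo-Riemannian manifold of class ${\cal C}^2$. If a continuous map
$u:\Omega\longrightarrow{\cal N}$ is ${\cal C}^2$ and harmonic on $\Omega\setminus\{a\}$, then it is
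${\cal C}^2$ and harmonic on all of $\Omega$.
\end{theo}
No assumption is made on the energy of $u$. The question came from F.~Pedit, in connection with
Willmore surfaces. H\'elein's proof establishes a H\"older estimate near $a$ by iteration, constructs
a regular solution of the Dirichlet problem on a small ball by a fixed point argument in weighted
H\"older spaces, and identifies this solution with $u$ by a maximum principle of
J\"ager--Kaul type \cite{JK} and a capacity estimate.

The literature suggests two other routes. One is to show that $u$ is a weak solution across $a$
(see \cite{Meier} and \cite{EP} for removability results of this kind) and then to apply the
regularity theory of continuous weak solutions of systems with quadratic growth \cite{LU}. The other,
for smooth targets, is to use the fact that Brownian motion avoids points together with the smoothness
of finely harmonic maps \cite{Kendall}, \cite{ALT}. Both rest on a substantial nonlinear regularity
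theorem. The proof below quotes only the classical maximum principle and the interior regularity
for the linear equation $\Delta f=g$.

\medskip\noindent
{\em Comments on the proof:} we do not construct a second solution to compare with $u$, because the
translates $v=u(\cdot+z)$ are already solutions. In a suitable chart, if $M$ is the maximum of
$|u-v|$ on a small ball around $a$, the function
\[
|u-v|^2+3M^2\left(|u|^2+|v|^2\right)
\]
is subharmonic away from two points. It follows that $M$ is controlled by the values of $|u-v|$ on
the boundary sphere. These are $O(|z|)$, since $u$ is regular there. Hence $\nabla u$ is bounded.

The ingredients have a history. Estimates of the distance between two harmonic maps by its boundary
values, like Theorem \ref{comparison}, go back to J\"ager and Kaul \cite{JK}. Using such an estimate
across a puncture, with the Euclidean norm of a chart in place of $h$, is H\'elein's idea.
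We replace his multiplicative weights by an additive term containing the unknown maximum, as in
Bernstein's method for gradient bounds. Comparison with translates is the device of the classical
Haar--Rad\'o theorem (see \cite{MT}), and Kendall's coupling method \cite{Kendall} is a probabilistic
relative of it. Lemmas \ref{poisson} and \ref{points} are classical. Our contribution is the
observation that this combination makes the H\"older estimate and the existence theorem unnecessary.

\section{Preliminaries}
\subsection{A dilated coordinate system}
Throughout, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and scalar product of
vectors or matrices, and $\|\cdot\|$ is the corresponding operator norm of bilinear maps. We write
$B_r$ for the open ball of radius $r$ centered at $0$ in $\R^m$.

Every point of ${\cal N}$ is the origin of a chart whose image contains the closed unit ball of
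$\R^n$ and in which
\begin{equation}\label{gamma}
\|\Gamma(y)\|\leq 1,\qquad \|\Gamma(y)-\Gamma(y')\|\leq|y-y'|\qquad\hbox{for }|y|,|y'|\leq 1 .
\end{equation}
Indeed, in any chart centered at that point, $\Gamma$ is bounded and Lipschitz near $0$. Multiplying
the coordinates by $\lambda$ replaces $\Gamma(y)$ by $\lambda^{-1}\Gamma(y/\lambda)$, so it is enough
to take $\lambda$ large.

\subsection{The Poisson equation}
We quote the following standard result, in which H\"older continuity is meant locally.
\begin{lemm}\label{poisson}
Let $B\subset\R^m$ be an open ball and $\alpha\in(0,1)$. Suppose that $f\in{\cal C}^0(B)$ satisfies
$\Delta f=g$ in the sense of distributions.
\begin{itemize}
\item[(i)] If $g\in L^\infty(B)$, then $f\in{\cal C}^{1,\alpha}(B)$.
\item[(ii)] If $g\in{\cal C}^{0,\alpha}(B)$, then $f\in{\cal C}^{2,\alpha}(B)$.
\end{itemize}
\end{lemm}
These are properties of the Newtonian potential of a cut-off of $g$, from which $f$ differs locally
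by a harmonic function; see Theorems 10.2 and 10.3 in \cite{LL}.

\section{A result on subharmonic functions}
\begin{lemm}\label{points}
Let $B\subset\R^m$ be an open ball, $m\geq2$, and let $S\subset B$ be finite. If
$f\in{\cal C}^0(\overline B)\cap{\cal C}^2(B\setminus S)$ satisfies $\Delta f\geq0$ on $B\setminus S$,
then $f\leq\max_{\partial B}f$ on $\overline B$.
\end{lemm}
{\em Proof} --- Set $G(x):=\sum_{s\in S}\log|x-s|$ if $m=2$, and $G(x):=-\sum_{s\in S}|x-s|^{2-m}$ if
$m\geq3$. For $\varepsilon>0$, the function $f+\varepsilon G$ is subharmonic on $B\setminus S$ and
tends to $-\infty$ at each point of $S$. The classical maximum principle, on $B$ minus arbitrarily
small balls around these points, gives
\[
f+\varepsilon G\leq\max_{\partial B}\,(f+\varepsilon G)\qquad\hbox{on }\overline B\setminus S .
\]
Letting $\varepsilon\to0$ proves the claim outside $S$. It holds on $S$ by continuity. \bbox

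\section{A maximum principle for pairs of maps}
\begin{theo}\label{comparison}
Let $B$ and $S$ be as in Lemma \ref{points} and assume (\ref{gamma}). Let
$u,v:\overline B\longrightarrow\R^n$ be continuous maps with $|u|,|v|\leq\frac13$ which are
${\cal C}^2$ solutions of (\ref{eq}) on $B\setminus S$. Then
\[
\max_{\overline B}|u-v|\leq2\max_{\partial B}|u-v| .
\]
\end{theo}
{\em Proof} --- Set $w:=u-v$ and $M:=\max_{\overline B}|w|$. We compute on $B\setminus S$. By
(\ref{eq}) and (\ref{gamma}) we have $|\Delta u|\leq|\nabla u|^2$, so that
$\Delta|u|^2=2|\nabla u|^2+2\langle u,\Delta u\rangle\geq|\nabla u|^2$. The same holds for $v$, hence
\begin{equation}\label{good}
\Delta\left(|u|^2+|v|^2\right)\geq|\nabla u|^2+|\nabla v|^2 .
\end{equation}
Subtracting the equations of $u$ and $v$ gives
\[
-\Delta w=\bigl(\Gamma(u)-\Gamma(v)\bigr)(\nabla u,\nabla u)
+\Gamma(v)(\nabla w,\nabla u)+\Gamma(v)(\nabla v,\nabla w).
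\]
By (\ref{gamma}) and the inequality $2st\leq s^2+t^2$, we obtain
\begin{align*}
2|w|\,|\Delta w|&\leq2|w|^2|\nabla u|^2+2|\nabla w|\,|w|\,|\nabla u|+2|\nabla w|\,|w|\,|\nabla v|\\
&\leq2|\nabla w|^2+3|w|^2|\nabla u|^2+|w|^2|\nabla v|^2 ,
\end{align*}
and therefore
\begin{equation}\label{bad}
\Delta|w|^2=2|\nabla w|^2+2\langle w,\Delta w\rangle\geq-3M^2\left(|\nabla u|^2+|\nabla v|^2\right).
\end{equation}
By (\ref{good}) and (\ref{bad}), the function $f:=|w|^2+3M^2(|u|^2+|v|^2)$ satisfies the hypotheses
of Lemma \ref{points}. Since $|u|^2+|v|^2\leq\frac29$, it follows that
\[
M^2\leq\max_{\overline B}f=\max_{\partial B}f\leq\max_{\partial B}|w|^2+\frac23M^2 .
\]
Thus $M^2\leq3\max_{\partial B}|w|^2$. \bbox

\section{The proof of the main theorem}
We may assume that $a=0$. Take a chart centered at $u(0)$ in which (\ref{gamma}) holds. By continuity
there is $r>0$ such that $\overline{B_{2r}}\subset\Omega$ and $u$ maps $\overline{B_{2r}}$ into the
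part $|y|\leq\frac13$ of this chart.

\medskip\noindent
{\em Step 1: the gradient is bounded} --- Let $L$ be the maximum of $|\nabla u|$ on the compact shell
$r/2\leq|x|\leq3r/2$, where $u$ is ${\cal C}^2$. Let $z\in\R^m$ with $|z|<r/2$. For $x\in\partial B_r$
the segment from $x$ to $x+z$ lies in the shell, so $|u(x+z)-u(x)|\leq L|z|$. The map
$v(x):=u(x+z)$ solves (\ref{eq}) on $B_r\setminus\{-z\}$. Hence Theorem \ref{comparison}, with
$B=B_r$ and $S=\{0,-z\}$, gives
\[
|u(x+z)-u(x)|\leq2L|z|\qquad\hbox{for all }x\in B_r .
\]
Letting $z\to0$ along the coordinate axes, we find that every first partial derivative of $u$ is
bounded by $2L$ on $B_r\setminus\{0\}$.

\medskip\noindent
{\em Step 2: conclusion} --- By Step 1, $g:=-\Gamma(u)(\nabla u,\nabla u)$ is bounded on
$B_r\setminus\{0\}$. For $\varphi\in{\cal C}^\infty_c(B_r)$, Green's formula and the bounds on $u$ and
$\nabla u$ give, with $\nu=x/|x|$,
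\[
\int_{B_r\setminus B_\varepsilon}(u\,\Delta\varphi-g\,\varphi)
=\int_{\partial B_\varepsilon}(\varphi\,\partial_\nu u-u\,\partial_\nu\varphi)=O(\varepsilon^{m-1}).
\]
Since $m\geq2$, letting $\varepsilon\to0$ shows that $\Delta u=g$ on $B_r$ in the sense of
distributions. Fix $\alpha\in(0,1)$. By Lemma \ref{poisson}(i), $u\in{\cal C}^{1,\alpha}(B_r)$.
As $\Gamma$ is Lipschitz, the formula for $g$ now defines an element of ${\cal C}^{0,\alpha}(B_r)$.
By Lemma \ref{poisson}(ii), $u\in{\cal C}^{2,\alpha}(B_r)$, and (\ref{eq}) holds at $0$ by continuity.
This proves Theorem \ref{main}. \bbox

\noindent
{\em Remark} --- The metric was used only through (\ref{gamma}). Theorem \ref{main} therefore holds,
with the same proof, for maps into any manifold with a locally Lipschitz affine connection.

\end{document}
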